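\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\theta}{\vartheta}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\adj}{adj}
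\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

\title{Identifiability and optimal inference for stochastic reaction--diffusion systems with hidden species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a stationary linear stochastic reaction--diffusion system with $n$ species, of which only some are observed. For independent driving noises, the fluctuations of one species generically determine all diffusivities, reaction rates and noise levels, up to relabelling and rescaling the hidden species. For correlated noises one species leaves finitely many possibilities, uniqueness can fail when $n\ge3$, and two species suffice. A two-sided bound for the Hellinger affinity quantifies the available information, uniformly in the observation time and the number of Fourier modes. A parameter which enters the high-frequency expansion of the spectral density at order $\ell$ can be recovered from a finite time window exactly in dimensions $d\ge4\ell-2$. The maximum likelihood estimator attains the resulting minimax rates and is asymptotically efficient. The proofs combine Hilbert--Schmidt estimates for covariance operators with determinantal representations of plane curves.
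\end{abstract}

\section{Introduction}

Spatial patterns in chemistry, ecology and cell biology are produced by several species that diffuse and react, while an experiment usually records only one or two of them. Small fluctuations around a stable homogeneous state are described by a linear system of stochastic partial differential equations (SPDEs)
\begin{equation}\label{EqSPDE}
dU(t)=\big(D\Delta U(t)+JU(t)\big)\,dt+\Sigma^{1/2}dW(t),\qquad U=(U_1,\ldots,U_n)^\top,
\end{equation}
on a bounded domain in $\R^d$. Here $D=\diag(D_1,\ldots,D_n)$ contains the \emph{diffusivities}, $J\in\R^{n\times n}$ is the \emph{reaction matrix}, and $\Sigma$ is the covariance of the space-time white noises driving the species. We observe $U_1,\ldots,U_m$ on $[0,T]$, completely or through their first $N$ Fourier modes. Which features of $\theta=(D,J,\Sigma)$ are determined by the law of these data, which can be read off a single trajectory, and how accurately can they be estimated?

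For one fully observed species the answers go back to \citet{HR1995}: a finite time window reveals the diffusivity in every dimension and the reaction rate for $d\ge2$, see also the survey by \citet{Cia2018}. In the presence of a hidden species, \citet{PS2020}, \citet{PFABS2021} and \citet{ABJR2022} estimate the diffusivity of the observed one, for which the hidden species is a perturbation of lower order. \citet{PR2025} derive Hellinger bounds and minimax rates for an SPDE observed in white noise. This corresponds to a hidden species without feedback from the observed one, and they find the critical dimensions $6$ and $10$ for its diffusivity and reaction rate. Structural identifiability has been studied by \citet{BTFB2024} for partially observed deterministic systems and by \citet{Sch2026} for the second-order statistics of a single snapshot.

The work closest to ours is that of \citet{GG2026}. They allow feedback and prove efficiency of the maximum likelihood estimator (MLE) of one coupling parameter in a partially observed two-dimensional Ornstein--Uhlenbeck process. Their analysis concerns $T\to\infty$ for a fixed number of modes, and they put forward the extension to activator--inhibitor SPDEs. We solve this problem in the stationary regime, jointly in $T$ and $N$, for any number of species and with all coefficients unknown.

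The first difficulty is identifiability. A single Fourier mode of one species has a rational spectral density with $2n$ coefficients. A network with independent noises has $n^2+n+1$ parameters, even after the units of the hidden species are fixed. Theorem \ref{ThmIdent}, summarised in Table \ref{TabIdent}, shows that diffusion supplies all the missing information. The poles of the spectral density, as a function of the wave number, trace out a plane algebraic curve. The network is encoded by a set of points on this curve, which have to be recognised among the zeros of the spectral density.

\begin{table}[ht]\centering
\begin{tabular}{|l|l|l|}\hline
observed species & noises & a generic network is determined\\\hline
one & independent & uniquely\\
one & correlated & up to finitely many alternatives, which can occur for $n\ge3$\\
two or more & correlated & uniquely\\\hline
\end{tabular}
\caption{Identifiability of $(D,J,\Sigma)$, up to relabelling and rescaling the hidden species.}\label{TabIdent}
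\end{table}

The second difficulty is that the information has many scales. Theorem \ref{ThmHell} determines the logarithm of the Hellinger affinity between any two systems up to constant factors. If their spectral densities first differ at order $\ell$ in a high-frequency expansion, then the laws on $[0,T]$ are equivalent for $d<4\ell-2$ and singular otherwise. Table \ref{TabRates} lists the resulting minimax rates for an activator--inhibitor system. For a generic network with correlated noises and one observed species, a finite time window reveals everything that is identifiable exactly when $d\ge8n-10$.

\begin{table}[ht]\centering
\begin{tabular}{|l|c|c|l|}\hline
parameter & order $\ell$ & critical dimension & rate for $d>4\ell-2$\\\hline
$D_1$ & 0 & none & $T^{-1/2}N^{-1/2-1/d}$\\
$J_{11}$ & 1 & 2 & $T^{-1/2}N^{-1/2+1/d}$\\
$D_2,\ J_{12}J_{21},\ J_{12}^2\Sigma_{22}$ & 2 & 6 & $T^{-1/2}N^{-1/2+3/d}$\\
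$J_{22}$ & 3 & 10 & $T^{-1/2}N^{-1/2+5/d}$\\\hline
\end{tabular}
\caption{Minimax rates with a hidden inhibitor and independent noises. The rate is $(T\log N)^{-1/2}$ in the critical dimension and $T^{-1/2}$ below it.}\label{TabRates}
\end{table}

Section \ref{SecHell} contains the Hellinger bounds and Section \ref{SecIdent} the identifiability results. The MLE is analysed in Section \ref{SecRates}, and Section \ref{SecEx} works out two examples. Notation is collected in Appendix \ref{AppNot}, the more technical proofs in Appendix \ref{AppProofs} and auxiliary results in Appendix \ref{AppAux}.

\section{Hellinger bounds for partially observed systems}\label{SecHell}

Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$. We only use Weyl's law $\lambda_k\asymp k^{2/d}$. Other standard boundary conditions are covered after replacing $\Delta$ by $\Delta-1$ and $J$ by $J+D$.

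Put $A(\lambda)=J-\lambda D$. We call $\theta=(D,J,\Sigma)$ \emph{stable} if $D$ and $\Sigma$ are positive definite and all eigenvalues of all $A(\lambda_k)$ have negative real part. This is an open condition. The Fourier modes of the stationary solution of \eqref{EqSPDE} are then independent stationary Ornstein--Uhlenbeck processes
\[ dU^k=A(\lambda_k)U^k\,dt+\Sigma^{1/2}dW^k.\]
With $C=(\Id_m,0)$ we observe $X^k=CU^k$ on $[0,T]$ for $k\le N$, and $\PP_\theta$ denotes the law of these data. Throughout, $T\ge T_0$ for a fixed $T_0>0$. The matrix $\Sigma_o=C\Sigma C^\top$ is given by the quadratic variation and is treated as known.

We introduce the homogeneous polynomials and the rational function
\begin{equation}\label{EqP}
P=z\Id+\lambda D-\eps J,\quad p=\det P,\quad G=\adj P,\quad H=CG\Sigma\bar G^\top C^\top,\quad S=\frac{H}{p\bar p}
\end{equation}
in $(z,\lambda,\eps)$, where a bar denotes the substitution $z\mapsto-z$. The spectral density of $X^k$ is $\omega\mapsto S(i\omega,\lambda_k,1)$. Its high-frequency behaviour is described by the Taylor expansion at $\eps=0$ of
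\[ \Phi(\xi,\eps):=(1+\xi^2)S(i\xi,1,\eps)=\sum_{\ell\ge0}\eps^\ell F_\ell(\xi),\qquad\xi\in\R.\]
The functions $F_0-\Sigma_o$ and $F_\ell$, $\ell\ge1$, are $O(|\xi|^{-1})$ and thus square integrable. With $L=4n-2$ and the $L^2(\R)$-norm $\norm{\cdot}$ set
\begin{equation}\label{EqRho}
I_\ell=T\sum_{k\le N}\lambda_k^{1-2\ell},\qquad\rho(\theta,\tilde\theta)^2=\sum_{\ell=0}^LI_\ell\,\norm{F_\ell-\tilde F_\ell}^2,
\end{equation}
where a tilde marks quantities belonging to $\tilde\theta$, and $\infty\cdot0=0$.

\begin{theorem}\label{ThmHell}
Let $\Theta$ be a compact set of stable systems with $n$ species and a common $\Sigma_o$. There is $N_0$, depending only on $n$ and $(\lambda_k)$, such that
\[ -\log\Aff(\PP_\theta,\PP_{\tilde\theta})\asymp\KL(\PP_\theta,\PP_{\tilde\theta})\asymp\rho(\theta,\tilde\theta)^2\]
holds uniformly over $\theta,\tilde\theta\in\Theta$, $T\ge T_0$ and $N_0\le N\le\infty$.
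\end{theorem}

As in \citet{PR2025}, we control the Hellinger distance by a Hilbert--Schmidt norm of covariance operators and then remove the time variable from this norm. Here matching lower bounds are needed as well. For stationary processes the Hilbert--Schmidt criterion itself is classical \citep{IR1978}.

The set $\mathcal E=\{0\}\cup\{\lambda_k^{-1}:k\ge1\}$ is compact. Hence the eigenvalues of $\eps J-D$ stay in a compact subset of the open left half-plane for $(\theta,\eps)\in\Theta\times\mathcal E$. This gives, uniformly in $\xi$, $\theta$ and $\eps\in\mathcal E$,
\begin{equation}\label{EqEll}
|p(i\xi,1,\eps)|^2\asymp(1+\xi^2)^n,\qquad\Phi(\xi,\eps)\asymp\Id.
\end{equation}

\begin{proposition}\label{PropMode}
Observing $X^k$ on $[0,T]$ is equivalent to observing a centred cylindrical Gaussian vector whose covariance operator satisfies $Q^k_\theta\asymp\Id$ and
\[ \norm{Q^k_\theta-Q^k_{\tilde\theta}}_{HS}^2\asymp T\lambda_k\norm{(\Phi-\tilde\Phi)(\cdot,\lambda_k^{-1})}^2,\]
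uniformly in $k$, $T$ and $\theta,\tilde\theta\in\Theta$.
\end{proposition}

\begin{proof}
Put $\eps=\lambda_k^{-1}$ and $\tau=\lambda_kT\ge\tau_0:=\lambda_1T_0$. The process $x(s)=\eps^{-1/2}X^k(\eps s)$ is the observed part of a stationary Ornstein--Uhlenbeck process with drift matrix $\eps J-D$. The generalised process $y=x'+x$ has spectral density $\Phi(\cdot,\eps)$, and $x(0)=\int_{-\infty}^0e^sy(s)\,ds$. Observing $x$ on $[0,\tau]$ therefore amounts to testing $y$ against the subspace
\[ L^2([0,\tau];\R^m)\oplus\big\{s\mapsto ce^s\mathbf 1(s<0):c\in\R^m\big\}\subset L^2(\R;\R^m).\]
The operator $Q^k_\theta$ is the compression of the Fourier multiplier $\Phi(\cdot,\eps)$ to this subspace, so \eqref{EqEll} gives $Q^k_\theta\asymp\Id$.

Let $Q_\Psi$ be the compression of any multiplier $\Psi\in L^2$, with convolution kernel $\gamma$. The normalised exponential has squared Fourier transform $2/(1+\xi^2)\le2$. Restricting to $L^2([0,\tau];\R^m)$ for the lower bound and dropping the outer projection for the upper bound, we find
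\begin{equation}\label{EqHS}
\int(\tau-|s|)_+|\gamma(s)|^2ds\le\norm{Q_\Psi}_{HS}^2\le(\tau+2)\norm\gamma^2.
\end{equation}
Now take $\Psi=(\Phi-\tilde\Phi)(\cdot,\eps)$. Then $\gamma(-s)=\gamma(s)^\top$, and on $(0,\infty)$ we have $\gamma=(1-\partial_s^2)(R-\tilde R)$, where $R,\tilde R$ are the autocovariance functions of $x$. By the Cayley--Hamilton theorem, the entries of $\gamma$ solve the differential equation $(p\tilde p)(\partial_s,1,\eps)\gamma=0$ there. On its solutions, $\int_0^\infty|\gamma|^2$ and $\int_0^{\tau_0/2}|\gamma|^2$ are positive definite quadratic forms in the Cauchy data at zero. They depend continuously on the coefficients of the equation, so they are uniformly comparable by compactness. The left-hand side of \eqref{EqHS} is thus at least of order $\tau\norm\gamma^2$, and Plancherel's identity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmHell}]
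The eigenvalues $t_j$ of $(Q^k_\theta)^{-1/2}Q^k_{\tilde\theta}(Q^k_\theta)^{-1/2}$ lie in a fixed compact subset of $(0,\infty)$. Diagonalising this operator shows that the laws of the $k$-th mode are equivalent. Their negative log-affinity and their Kullback--Leibler divergence are
\[ \tfrac12\sum_j\log\frac{t_j^{1/2}+t_j^{-1/2}}2\quad\text{and}\quad\tfrac12\sum_j\big(t_j^{-1}-1+\log t_j\big).\]
Both are of order $\sum_j(t_j-1)^2\asymp\norm{Q^k_\theta-Q^k_{\tilde\theta}}_{HS}^2$, and both are additive over the modes. With $Q_\theta=\bigoplus_{k\le N}Q_\theta^k$ it remains to prove
\begin{equation}\label{EqQrho}
\norm{Q_\theta-Q_{\tilde\theta}}_{HS}^2\asymp\rho(\theta,\tilde\theta)^2.
\end{equation}

Put $r(\xi,\eps)=|p\tilde p|^2(i\xi,1,\eps)/|p\tilde p|^2(i\xi,1,0)$. This is a polynomial in $\eps$ with constant term one and uniformly bounded coefficients, and $r\asymp1$ on $\R\times\mathcal E$. The numerator $H\tilde p\bar{\tilde p}-\tilde Hp\bar p$ of $S-\tilde S$ has degree $L$. Hence $r(\Phi-\tilde\Phi)=\sum_{\ell\le L}q_\ell\eps^\ell$ with $q_\ell\in L^2$. Proposition \ref{PropMode} and Lemma \ref{LemGram} yield
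\[ \norm{Q_\theta-Q_{\tilde\theta}}_{HS}^2\asymp T\sum_{k\le N}\lambda_k\Big\lVert\sum_{\ell\le L}q_\ell\lambda_k^{-\ell}\Big\rVert^2\asymp\sum_{\ell\le L}I_\ell\norm{q_\ell}^2.\]
Comparing Taylor coefficients, $q_\ell$ is a combination of the $F_j-\tilde F_j$, $j\le\ell$, with bounded coefficients, and conversely. Since $I_\ell\lesssim I_j$ for $j\le\ell$, we obtain \eqref{EqQrho}.
\end{proof}

The \emph{order of contact} of two systems is the smallest $\ell$ with $F_\ell\ne\tilde F_\ell$. By the last proof it is at most $L$ unless $S=\tilde S$. Systems of different sizes are compared by adding uncoupled hidden species, which does not change $S$.

\begin{corollary}\label{CorDich}
Let $N=\infty$. Two stable systems have the same observation law if and only if $S=\tilde S$. Otherwise let $\ell$ be their order of contact. The laws are equivalent if $d<4\ell-2$ and mutually singular if $d\ge4\ell-2$.
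\end{corollary}

\begin{proof}
If $\Sigma_o\ne\tilde\Sigma_o$, then $\ell=0$ and the quadratic variation separates the laws. Otherwise the laws of each mode are equivalent. By the theorem of \citet{Kak1948}, the product laws are equivalent if their affinity is positive and singular if it vanishes. By Theorem \ref{ThmHell} the affinity is positive exactly when $I_\ell<\infty$, that is when $d<4\ell-2$.
\end{proof}

\section{Identifiability of the network}\label{SecIdent}

Hidden species can be relabelled and rescaled without changing the observations. Accordingly, two systems are called \emph{similar} if
\[ \tilde D=K^{-1}DK,\qquad\tilde J=K^{-1}JK,\qquad\tilde\Sigma=K^{-1}\Sigma K^{-\top}\]
for a monomial matrix $K$ with $CK=C$. A property is \emph{generic} if it holds outside a proper algebraic subset of the parameter space.

\begin{theorem}\label{ThmIdent}
Let $n\ge2$ and $N=\infty$. Consider a stable system $\theta$ with $n$ species and the stable systems $\tilde\theta$ with at most $n$ species for which $\PP_{\tilde\theta}=\PP_\theta$.
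\begin{enumerate}
\item If $m\ge2$ and $\theta$ is generic, every such $\tilde\theta$ is similar to $\theta$.
\item If $m=1$ and $\theta$ is generic, the systems $\tilde\theta$ form at most $\binom{(n-1)(2n-1)}{(n-1)(n-2)/2}$ similarity classes. For $n=2$ there is only one.
\item If $m=1$ and $\theta$ is generic among the systems with diagonal $\Sigma$, every such $\tilde\theta$ with diagonal $\tilde\Sigma$ is similar to $\theta$.
\item If $m=1$ and $n\ge3$, then for all $\theta$ in a non-empty open set some $\tilde\theta$ is not similar to $\theta$.
\end{enumerate}
\end{theorem}

\subsection{The spectral curve}

In this section we also admit complex systems, with $D$ diagonal and $\Sigma$ symmetric. Write $a=e_1^\top G$ for the first row of $G$ and $h=H_{11}=a\Sigma\bar a^\top$. Let $\cC=\{p=0\}$ and $\bar\cC=\{\bar p=0\}$ in the complex projective plane. Affine points are written $(z,\lambda)$, with $\eps=1$. The points of $\cC$ at infinity are $\infty_j=(-D_j:1:0)$.

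\begin{definition}
A system is \emph{regular} if
\begin{itemize}
\item[(R1)] the $D_j$ are distinct, $D_i+D_j\ne0$ for all $i,j$, $\Sigma_{11}\ne0$, and $\cC$ is smooth;
\item[(R2)] the forms $p$, $\bar p$ and $h$ have no common zero.
\end{itemize}
An \emph{alias} of a system is a system with the same pair $(p,h)$.
\end{definition}

Aliases of a regular system are regular. Under (R1) the forms $p$ and $\bar p$ are irreducible and coprime. The form $h$ is non-zero, even in $z$ and of degree $2n-2$. If $p$ divided $h$, so would $p\bar p$, whose degree is too large. Hence $S_{11}=h/(p\bar p)$ is in lowest terms.

Suppose now that $\theta$ and $\tilde\theta$ are stable, $\theta$ satisfies (R1), $\tilde\theta$ has at most $n$ species and $\tilde S=S$. Then $\tilde\theta$ has exactly $n$ species and $\tilde p\bar{\tilde p}=p\bar p$. Positivity of the diffusivities forces $\tilde p=p$, and so $\tilde H=H$. By Corollary \ref{CorDich}, Theorem \ref{ThmIdent} is therefore a statement about aliases. Moreover,
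\begin{equation}\label{EqHinf}
H_{ii}(z,\lambda,0)=\Sigma_{ii}\prod_{j\ne i}(\lambda^2D_j^2-z^2)
\end{equation}
shows which diffusivity belongs to which observed species.

Assume (R1). On $\cC$ the matrix $P$ has corank one, because $G=0$ would make the gradient of $p$ vanish. Locally we can write $G=vw^\top$ on $\cC$, with holomorphic non-vanishing right and left kernel vectors $v$ and $w$. No entry of $v$ or $w$ vanishes identically, since $G_{jj}=v_jw_j$ is a non-zero form of degree less than $n$. On $\cC$ we have
\begin{equation}\label{EqFac}
a=v_1w^\top,\qquad H_{i1}=v_if_\Sigma\quad\text{with}\quad f_\Sigma:=w^\top\Sigma\bar a^\top.
\end{equation}

The central object is the divisor $\dd=\Div(v_1)$. Its affine points are the eigenvalues of $A(\lambda)$ whose eigenvectors are invisible in the first species. The $v_j$ are sections of the line bundle $\mathcal L$ on $\cC$ given by the exact sequence $0\to\mathcal O(-1)^n\to\mathcal O^n\to\mathcal L\to0$ with first map $P^\top$. Thus $\mathcal L$ has Euler characteristic $n$. With the genus $g=(n-1)(n-2)/2$, the Riemann--Roch theorem gives
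\begin{equation}\label{EqDeg}
\deg\dd=g+n-1.
\end{equation}
At $\infty_j$ we have $v=e_j$, and $\eps$ is a local coordinate. So $\dd$ contains $\infty_2,\ldots,\infty_n$ but not $\infty_1$. By the first row of $Pv=0$, the multiplicity of $\infty_j$ is one if $J_{1j}\ne0$.

\begin{lemma}\label{LemGen}
For generic $(D,J)$ the conditions on $D$ and $\cC$ in (R1) hold, all entries of $J$ are non-zero, and the following is true at affine points of $\cC$.
\begin{enumerate}
\item At most one entry of $v$ and at most one entry of $w$ vanishes.
\item On $\cC\cap\bar\cC$ no entry of $v$ or $w$ vanishes.
\item If $n\ge3$, at most one of the products $w_j\bar a_j$ vanishes.
\end{enumerate}
For such $(D,J)$ the system is regular for all but finitely many values of $\Sigma_{11}$, whatever the other entries of $\Sigma$.
\end{lemma}

\begin{proof} See Section \ref{AppIdent}. \end{proof}

It is classical that a determinantal representation of a smooth plane curve is determined by its kernel line bundle \citep{Dix1902,Vin1989,Bea2000,PV2013}. The first part of the next proof is Dixon's argument. The second part recovers the noise.

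\begin{proposition}\label{PropDiv}
Let $m=1$ and let $\tilde\theta$ be an alias of a regular system $\theta$. If $\tilde\dd\ge\dd$, the systems are similar. If both are real, so is the matrix $K$.
\end{proposition}

\begin{proof}
Each entry $\tilde a_j$ vanishes on $\dd$. Hence $\tilde a_jv/v_1$ is a vector of holomorphic sections of $\mathcal O_\cC(n-1)$. Since $H^1(\PP^2,\mathcal O(-1))=0$, it is the restriction of a vector $\phi$ of forms of degree $n-1$, with $\phi_1=\tilde a_j$. The vector $P\phi$ has degree $n$ and vanishes on $\cC$, so $P\phi=p\kappa$ for some $\kappa\in\C^n$. This gives $\phi=G\kappa$ and $\tilde a_j=a\kappa$. We have shown $\tilde a=aK$ for a constant matrix $K$.

Dividing by $p$ and expanding in $z^{-1}$ yields $e_1^\top\tilde A^j=e_1^\top A^jK$ for all $j\ge0$. Let $O(\lambda)$ be the matrix with rows $e_1^\top A(\lambda)^j$, $0\le j<n$. It is invertible over $\C(\lambda)$, because $A$ has an irreducible characteristic polynomial and thus no proper invariant subspace. The same holds for $\tilde O$. From $\tilde O=OK$ and $\tilde O\tilde A=OAK$ we see that $K$ is invertible, real for real systems, and satisfies $K\tilde A=AK$ and $e_1^\top K=e_1^\top$. As $K\tilde D=DK$ and the $D_j$ are distinct, $K$ is monomial.

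We may now assume $(\tilde D,\tilde J)=(D,J)$. Then $M=\Sigma-\tilde\Sigma$ satisfies $aM\bar a^\top=0$. For all but finitely many $\lambda$ the matrices $A$ and $-A$ have no common eigenvalue. So $AX+XA^\top=-M$ has a unique solution $X(\lambda)$, which is symmetric, rational in $\lambda$ and $O(\lambda^{-1})$ at infinity. From $M=(z-A)X+X(-z-A^\top)$ we obtain
\begin{equation}\label{EqLyap}
e_1^\top(z-A)^{-1}M(-z-A^\top)^{-1}e_1=e_1^\top X(-z-A^\top)^{-1}e_1+e_1^\top(z-A)^{-1}Xe_1.
\end{equation}
The left-hand side vanishes. The two terms on the right have disjoint poles in $z$ and tend to zero at infinity, so each vanishes. Thus $OXe_1=0$ and $Xe_1=0$.

Suppose $X$ has a pole at $\mu$, with leading coefficient $X_0\ne0$. Then $A(\mu)X_0=-X_0A(\mu)^\top$ and $e_1^\top X_0=0$. The range of $X_0$ is invariant under $A(\mu)$, so it contains an eigenvector with vanishing first entry. Its eigenvalue $z$ is also an eigenvalue of $-A(\mu)^\top$. Hence $(z,\mu)$ lies in $\dd$ and on $\bar\cC$, which contradicts (R2) by \eqref{EqFac}. Therefore $X$ has no poles, $X=0$ and $M=0$.
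\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIdent}(a,b)]
For (b), the divisor of any alias satisfies $\infty_2+\cdots+\infty_n\le\tilde\dd\le\Div(h)$ by \eqref{EqHinf} and \eqref{EqFac}. By B\'ezout's theorem, $\Div(h)$ has degree $2n(n-1)$. In view of \eqref{EqDeg}, $\tilde\dd$ is obtained by choosing $g$ of the remaining $(n-1)(2n-1)$ points, counted with multiplicity. Proposition \ref{PropDiv} gives the bound. This argument applies to the complex aliases of every regular system.

For (a), \eqref{EqFac} gives $\tilde v_i/\tilde v_1=H_{i1}/H_{11}=v_i/v_1$ for $i\le m$. By Lemma \ref{LemGen} the common zeros of $v_1$ and $v_2$ are the simple points $\infty_3,\ldots,\infty_n$. So $\dd$ is the sum of these points and the polar divisor of $v_2/v_1$. The sections $\tilde v_1,\tilde v_2$ vanish at the same points at infinity, whence $\tilde\dd\ge\dd$. Proposition \ref{PropDiv} provides a monomial $K$ with $K_{11}=1$. For $i\le m$ we have $\tilde D_i=D_i$, so $K_{ii}\ne0$. Since $v$ is proportional to $K\tilde v$, the equality of the ratios forces $K_{ii}=1$.
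\end{proof}

\subsection{Exchanging a point}

One species does not reveal which zeros of $h$ belong to $v_1$ and which to $f_\Sigma$. The next lemma exchanges a zero of each kind. For the drift this is an elementary transformation in the sense of \citet{Vin1990}. The point is that the noise can be transformed along with it.

\begin{lemma}\label{LemSwap}
Assume (R1). Let $\zeta_0=(z_0,\mu_0)\in\dd$, and let $\zeta_1=(z_1,\mu_1)\in\cC\setminus\bar\cC$ be a zero of $f_\Sigma$. Write $v=v(\zeta_0)$ and $w=w(\zeta_1)$, and suppose $s:=\mu_0-\mu_1\ne0$ and $w^\top v=1$. Put
\[ \psi=(A(\mu_1)+z_1)^{-1}\Sigma w,\qquad y=s\psi-\frac{s^2\,w^\top D\psi}{2z_1}\,v,\qquad E=vw^\top,\qquad Y=vy^\top+yv^\top.\]
Then $\theta^\sharp=\big(D,\;J+s(ED-DE),\;\Sigma-DY-YD\big)$ is an alias of $\theta$ with divisor $\dd-\zeta_0+\zeta_1$. Moreover, $s\,w^\top Dv=z_1-z_0$, and the condition $f_\Sigma(\zeta_1)=0$ is equivalent to $\psi_1=0$.
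\end{lemma}

\begin{proof} See Section \ref{AppIdent}, where Theorem \ref{ThmIdent}(d) is also deduced. \end{proof}

\subsection{Independent noises}

We show that a single exchange creates correlations between the noises. A monodromy argument then reduces any number of exchanges to a single one.

\begin{proof}[Proof of Theorem \ref{ThmIdent}(c)]
By part (b) we may assume $n\ge3$. Let $\mathcal W$ be the affine space of complex systems with diagonal $\Sigma$. All exceptional sets below are constructible, so we may first choose $(D,J)$ generic and then $\Sigma$.

\medskip\noindent\emph{Step 1: aliases of generic systems are generic.}
The torus of rescalings of the hidden species has dimension $n-1$. It acts freely on regular systems, because irreducibility of $p$ makes the graph of $J$ connected. By the proof of (b), the fibres of $\pi:\theta\mapsto(p,h)$ on the regular part of $\mathcal W$ are finite unions of orbits. If $Z$ is an invariant constructible subset of this part, then $\dim\pi(Z)=\dim Z-(n-1)$, and thus $\dim\pi^{-1}(\pi(Z))=\dim Z$. Consequently, a generic property that is invariant under similarity holds for all aliases in $\mathcal W$ of a generic $\theta\in\mathcal W$.

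\medskip\noindent\emph{Step 2: a generic $\theta\in\mathcal W$ has no alias in $\mathcal W$ with divisor $\dd-\zeta_0+\zeta_1$ for distinct affine points $\zeta_0,\zeta_1$.}
Fix $(D,J)$ as in Lemma \ref{LemGen} and one of the finitely many affine points $\zeta_0\in\dd$. By \eqref{EqFac}, $\zeta_1$ must be a zero of $f_\Sigma=\sum_j\Sigma_{jj}w_j\bar a_j$. By Lemma \ref{LemGen}(c), the affine zeros of $f_\Sigma$ avoid any given finite set if $\Sigma$ is generic. We may thus assume, in the notation of Lemma \ref{LemSwap},
\[ \zeta_1\notin\bar\cC,\qquad\mu_1\ne\mu_0,\qquad z_1\ne-z_0,\qquad w^\top v\ne0,\qquad w_j\ne0\text{ for all }j.\]
Each condition excludes only finitely many $\zeta_1$. For the fourth, note that otherwise the vector $Gv$ of forms of degree $n-1$ would vanish on $\cC$, hence identically, although $\det G\not\equiv0$.

By Proposition \ref{PropDiv} the alias is similar to $\theta^\sharp$, so $DY+YD$ must be diagonal. In particular,
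\begin{equation}\label{EqObs}
v_2y_3+v_3y_2=0.
\end{equation}
For fixed $\zeta_1$, the linear map $\Sigma\mapsto\psi$ is a bijection from the diagonal matrices with $f_\Sigma(\zeta_1)=0$ onto the hyperplane $\{\psi_1=0\}$. The map $\psi\mapsto y$ is a bijection of this hyperplane. Indeed, it is $s$ times a rank-one perturbation of the identity, whose remaining eigenvalue is $1-s\,w^\top Dv/(2z_1)=(z_0+z_1)/(2z_1)\ne0$. Since $v_1=0$, Lemma \ref{LemGen}(a) gives $v_2v_3\ne0$. So \eqref{EqObs} confines $\Sigma$ to a subspace of dimension $n-2$. As $\zeta_1$ runs through $\cC$, these subspaces fill a set of dimension at most $n-1$, which misses a generic diagonal $\Sigma$.

\medskip\noindent\emph{Step 3: for $n\ge4$ the map $\varphi=(w_1\bar a_1:\cdots:w_n\bar a_n)$ is birational from $\cC$ onto its image.}
Near $\infty_j$ we read off $w^\top P=0$ and $\bar a\bar P=\bar pe_1^\top$ that $w_j$ and $\bar a_1$ do not vanish, while
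\[ w_k=w_j\Big(\frac{\eps J_{jk}}{D_k-D_j}+O(\eps^2)\Big)\quad(k\ne j),\qquad\bar a_k=\bar a_1\Big(\frac{\eps J_{1k}}{D_j+D_k}+O(\eps^2)\Big)\quad(k\ge2).\]
Hence $\varphi(\infty_1)=(1:0:\cdots:0)$. For $j\ge2$, exactly the coordinates $1$ and $j$ of $\varphi(\infty_j)$ are non-zero, and the others vanish to first order in $\eps$. So $\varphi$ is an immersion at $\infty_2$, and no other point at infinity has the same image. No affine point has this image either, by Lemma \ref{LemGen}(c), because its third and fourth coordinates vanish. Thus $\varphi$ has degree one.

These expansions also show that, for generic $\Sigma$, the zeros of $f_\Sigma$ at infinity are the simple zeros $\infty_2,\ldots,\infty_n$. By \eqref{EqFac} and \eqref{EqDeg} there are $(n-1)(3n-2)/2>g$ affine zeros. They correspond to the points of a generic hyperplane section of $\varphi(\cC)$.

\medskip\noindent\emph{Step 4: conclusion.}
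Fix a generic $(D,J)$ and suppose that for generic diagonal $\Sigma$ there is an alias in $\mathcal W$ with $\tilde\dd\ne\dd$. By Step 1 all $\tilde J_{1j}$ are non-zero, so $\tilde\dd$ and $\dd$ agree at infinity. The affine zeros of $f_\Sigma$ are simple by Bertini's theorem and do not meet $\dd$. Therefore $\tilde\dd=\dd'+\mathfrak e$, where $\dd'\le\dd$ and $\mathfrak e$ is a set of $k$ affine zeros of $f_\Sigma$ with $1\le k\le g$. For $n=3$ we have $k=1$, which contradicts Step 2.

Let $n\ge4$. There are finitely many pairs $(\dd',k)$, and one of them occurs for generic $\Sigma$. By Step 3 and Theorem \ref{ThmUP}, the variety of pairs $(\Sigma,\mathfrak e)$ with $|\mathfrak e|=k$ is irreducible. The pairs for which $\dd'+\mathfrak e$ is the divisor of an alias in $\mathcal W$ form a constructible subset of full dimension, which is therefore dense. So for generic $\Sigma$ \emph{every} set of $k$ affine zeros gives an alias in $\mathcal W$. Choose two such sets which differ in exactly one point. The corresponding aliases violate the property of Step 2, which they must have by Step 1.

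Hence $\tilde\dd=\dd$, and Proposition \ref{PropDiv} applies. Finally, the real stable systems are Zariski dense in $\mathcal W$, so the exceptional set is a proper algebraic subset among them too.
\end{proof}

\section{Minimax rates and maximum likelihood}\label{SecRates}

Let $N_0\le N<\infty$. The laws $\PP_\theta$, $\theta\in\Theta$, are then equivalent. Since different directions in the parameter space carry information of different orders, we use coordinates that separate them.

\begin{definition}\label{DefAd}
Let $\eta\mapsto\theta(\eta)$ be a smooth family of stable systems with common $\Sigma_o$, defined near a compact box $B\subset\R^q$ with non-empty interior. It is \emph{adapted} with \emph{orders} $\ell_1,\ldots,\ell_q\le L$ if, for every $i$,
\begin{enumerate}
\item $F_\ell$ does not depend on $\eta_i$ for $\ell<\ell_i$;
\item $|\eta_i-\tilde\eta_i|\lesssim\sum_{\ell\le\ell_i}\norm{F_\ell-\tilde F_\ell}$ for $\eta,\tilde\eta\in B$.
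\end{enumerate}
\end{definition}

\begin{remark}
Adapted coordinates exist locally on an open dense subset of any smooth family. On such a set the ranks $r_0\le\cdots\le r_L$ of the maps $\theta\mapsto(F_0,\ldots,F_\ell)$ are locally constant. Choose $\eta_1,\ldots,\eta_{r_L}$ with independent differentials, where $\eta_i$ is a real point evaluation of $F_\ell$ for $r_{\ell-1}<i\le r_\ell$. The constant rank theorem gives (a) and Lemma \ref{LemCover} gives (b). The law depends on $\theta$ only through $\eta$. In the situations of Theorem \ref{ThmIdent}(a--c), $\eta$ is generically a chart for the similarity classes, since a polynomial map with finite fibres is generically an immersion.
\end{remark}

\begin{theorem}\label{ThmMLE}\
\begin{enumerate}
\item For $\Theta$ as in Theorem \ref{ThmHell}, the MLE over $\Theta$ satisfies
\[ \sup_{T,N}\,\sup_{\theta\in\Theta}\E_\theta\big[\rho(\hat\theta,\theta)^\kappa\big]<\infty\qquad\text{for every }\kappa\ge1.\]
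\item In an adapted family, all moments of $I_{\ell_i}^{1/2}(\hat\eta_i-\eta_i)$ are bounded uniformly in $T$, $N$ and $\eta\in B$. This rate is minimax optimal: there is $c>0$ such that for all $T,N$
\[ \inf_{\check\eta_i}\sup_{\eta\in B}\PP_\eta\big(I_{\ell_i}^{1/2}|\check\eta_i-\eta_i|\ge c\big)\ge\tfrac1{16},\]
where the infimum extends over all estimators.
\item Let $\eta$ be an interior point of $B$, and let $(T,N)$ vary such that $\min_iI_{\ell_i}\to\infty$. Put $\Gamma=\diag(I_{\ell_i}^{1/2})$. The Fisher information $\mathcal I$ for the local parameter $\nu$ in $\eta+\Gamma^{-1}\nu$ satisfies $\mathcal I\asymp\Id$, and
\[ \log\frac{d\PP_{\eta+\Gamma^{-1}\nu}}{d\PP_\eta}=\nu^\top Z-\tfrac12\nu^\top\mathcal I\nu+o_{\PP_\eta}(1),\qquad\mathcal I^{-1/2}Z\xrightarrow{d}\mathcal N(0,\Id).\]
Moreover, $\Gamma(\hat\eta-\eta)=\mathcal I^{-1}Z+o_{\PP_\eta}(1)$. Thus the MLE is asymptotically normal and efficient.
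\end{enumerate}
\end{theorem}

\begin{proof} See Section \ref{AppMLE}. \end{proof}

By Weyl's law, $I_\ell$ is of order $T$ for $d<4\ell-2$, of order $T\log N$ for $d=4\ell-2$, and of order $TN^{1-(4\ell-2)/d}$ for $d>4\ell-2$. Part (c) therefore applies whenever $T\to\infty$, with no relation between $T$ and $N$. It also applies for fixed $T$ and $N\to\infty$ if $d\ge4\max_i\ell_i-2$. A comparable dependence on the dimension is known for successive terms in the covariance of a Mat\'ern field \citep{And2010}.

\section{Examples}\label{SecEx}

\subsection{A hidden inhibitor}

Let $n=2$, $m=1$ and let $\Sigma$ be diagonal. With $\gamma=J_{12}J_{21}$, $\kappa=J_{12}^2\Sigma_{22}/\Sigma_{11}$, $\alpha=D_1-\eps J_{11}$ and $\beta=D_2-\eps J_{22}$ we have
\[ S(i\xi,1,\eps)=\Sigma_{11}\frac{\xi^2+\beta^2+\kappa\eps^2}{|(i\xi+\alpha)(i\xi+\beta)-\gamma\eps^2|^2}.\]
In an activator--inhibitor system the couplings have opposite signs and the inhibitor diffuses faster, that is $\gamma<0$ and $D_2>D_1$.

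\begin{proposition}\label{PropAI}
On any compact box of stable parameters with $\gamma<0<\kappa$ and $D_2>D_1$, the coordinates $(D_1,J_{11},D_2,\gamma,\kappa,J_{22})$ are adapted with orders $(0,1,2,2,2,3)$. In particular, the MLE attains the minimax rates in Table \ref{TabRates}.
\end{proposition}

\begin{proof}
Expanding the logarithm gives
\begin{equation}\label{EqLog}
\log\frac{S(i\xi,1,\eps)}{\Sigma_{11}}=-\log(\xi^2+\alpha^2)+\eps^2\Big(\frac\kappa{\xi^2+\beta^2}+\operatorname{Re}\frac{2\gamma}{(i\xi+\alpha)(i\xi+\beta)}\Big)+O(\eps^4).
\end{equation}
The bracket equals
\[ \frac{c_1(\eps)}{\xi^2+\alpha^2}+\frac{c_2(\eps)}{\xi^2+\beta^2}\qquad\text{with}\quad c_1=\frac{2\gamma\alpha}{\beta-\alpha},\quad c_2=\kappa-\frac{2\gamma\beta}{\beta-\alpha},\]
and $c_2(0)>0$ by assumption. For each $\xi$, the Taylor coefficients of \eqref{EqLog} up to order $\ell$ and $(F_0,\ldots,F_\ell)$ are smooth functions of each other. This proves Definition \ref{DefAd}(a).

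Order zero determines $D_1$, and order one determines $J_{11}$. Order two then determines $c_1(0)$, $c_2(0)$ and $D_2$ by partial fractions, and hence $\gamma$ and $\kappa$. At order three the coefficient of $(\xi^2+D_2^2)^{-2}$ is $2c_2(0)D_2J_{22}$, which determines $J_{22}$. The same steps apply to the differentials, because $c_2(0)\ne0$ and the functions $(\xi^2+D_i^2)^{-j}$ are linearly independent. So the coordinates of order at most $\ell$ are mapped to $(F_0,\ldots,F_\ell)$ by an injective immersion. On a compact box its inverse is Lipschitz continuous, which is Definition \ref{DefAd}(b).
\end{proof}

\begin{remark}
In the problem of \citet{GG2026} only $J_{12}$ is unknown and $J_{21}\ne0$. The two functions multiplying $\kappa$ and $\gamma$ in \eqref{EqLog} are linearly independent at $\eps=0$, also when $D_1=D_2$. Hence $J_{12}$ is an adapted coordinate of order two, and the MLE has the optimal rate $(T\sum_{k\le N}\lambda_k^{-3})^{-1/2}$. For fixed $T$ it is consistent exactly when $d\ge6$, whereas $d\ge2$ suffices if both species are observed.
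\end{remark}

\subsection{A large network in a finite time window}

Let $m=1$ and $N=\infty$. If the noises are independent, $F_0$ and $F_1$ depend only on $D_1$, $J_{11}$ and $\Sigma_{11}$. By Corollary \ref{CorDich}, for $d\le5$ no event in a finite time window separates two networks that share these three numbers. The reconstruction of Theorem \ref{ThmIdent}(c) then requires $T\to\infty$. For correlated noises we can determine the dimension in which a finite window reveals all of $S$.

\begin{proposition}
Let $n\ge2$ and let $\theta$ be a generic stable system. Then $\PP_\theta$ is singular with respect to all other observation laws of stable systems with at most $n$ species if and only if $d\ge8n-10$.
\end{proposition}

\begin{proof}
By Corollary \ref{CorDich} we must show that the largest finite order of contact with $\theta$ is $2n-2$. Generically (R1) holds and $J_{1j}\Sigma_{1j}\ne0$ for $j\ge2$. By \eqref{EqFac}, $h$ then has simple zeros on $\cC$ at $\infty_2,\ldots,\infty_n$ and no zero at $\infty_1$.

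Let $\tilde\theta$ have $n$ species and finite order of contact $\ell\ge n+1$. Then $\eps^\ell$ divides $h\tilde p\bar{\tilde p}-\tilde hp\bar p$. The form $\bar{\tilde p}$ does not vanish at any $\infty_j$, since all diffusivities are positive. Restricting to $\cC$, we see that $\tilde p$ has at least $n\ell-(n-1)>n^2$ zeros on $\cC$. By B\'ezout's theorem $\tilde p=p$. So $\eps^\ell$ divides $h-\tilde h\ne0$, and $\ell\le2n-2$. As $n\le2n-2$, this bound holds for every finite order of contact.

Conversely, map a system to $D$, $\Sigma_{11}$ and the coefficients of those monomials of $p$ and $h$ that contain $\eps$. By \eqref{EqHinf} these data determine $(p,h)$. This is a polynomial map from a space of dimension $n+n^2+\frac{n(n+1)}2$ to one of dimension $n+1+\frac{n(n+1)}2+(n^2-n)$. The dimensions differ by $n-1$, which is the dimension of the generic complex fibre by the proof of Theorem \ref{ThmIdent}(b). Hence the map is generically a submersion. For small real $c\ne0$ there is thus a stable system near $\theta$ with $(\tilde p,\tilde h)=(p,h+c\eps^{2n-2})$. Its order of contact is $2n-2$.
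\end{proof}

\appendix
\section{Notation}\label{AppNot}

We write $a\lesssim b$ if $a\le cb$ with a constant that may depend on $n$, $(\lambda_k)$, $T_0$ and the compact parameter set, but not on $T$, $N$ or the individual parameters. The relation $a\asymp b$ means $a\lesssim b\lesssim a$, for operators in the sense of quadratic forms. The Hellinger affinity is $\Aff(\PP,\tilde\PP)=\int\sqrt{d\PP\,d\tilde\PP}$, and $\KL$ is the Kullback--Leibler divergence. Matrices carry the Frobenius norm, and $\norm\cdot_{HS}$ and $\norm\cdot_{op}$ denote the Hilbert--Schmidt and operator norms. The symbol $^\top$ is the transpose without complex conjugation. A monomial matrix has exactly one non-zero entry in each row and column. For a non-zero section $f$ of a line bundle on $\cC$, $\Div(f)$ is its divisor of zeros.

\section{Further proofs}\label{AppProofs}

\subsection{Proofs for Section \ref{SecIdent}}\label{AppIdent}

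\begin{proof}[Proof of Lemma \ref{LemGen}]
Fix $D$ as in (R1). The curve is smooth at its $n$ distinct points at infinity. The hypersurface $\{(J,z,\lambda):\det(z+\lambda D-J)=0\}$ is isomorphic to the product of $\C^2$ with the set of singular matrices. Its singular locus, where the corank is at least two, has dimension $n^2-2$ and so misses the fibre over a generic $J$. Sard's theorem, applied to the projection of the remaining part, shows that $\cC$ is generically smooth.

For (a)--(c) we bound the dimension of the set of tuples $(J,z,\lambda,\text{directions of the vectors involved})$ that violate the claim. In each case it is at most $n^2-1$, so a generic $J$ does not occur. Prescribing $(z,\lambda)$ and one right or left eigenvector imposes $n$ independent linear conditions on $J$.

In (a), which is trivial for $n=2$, the dimension is $2+(n-3)+(n^2-n)$. In (b) with $z=0$ it is $1+(n-2)+(n^2-n)$. In (b) with $z\ne0$ the eigenvectors for $z$ and $-z$ are independent, which gives $2+(n-2)+(n-1)+(n^2-2n)$.

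In (c), points of $\bar\cC$ are covered by (b), because there $\bar a=\bar v_1\bar w^\top$, with the kernel vectors taken at $(-z,\lambda)$. Elsewhere $\bar a\bar P=\bar pe_1^\top\ne0$. If $\bar a$ were parallel to $w^\top$, then $w^\top\bar P=-2zw^\top$ would make $w$ parallel to $e_1$, contrary to (a). So the two rows are independent. They prescribe $w^\top J$ and all but the first entry of $\bar aJ$, which are $2n-1$ independent conditions. Two entries of the pair $(w,\bar a)$ vanish, and the dimension is $2+(2n-4)+(n^2-2n+1)$.

Finally, $\cC\cap\bar\cC$ is a finite set of affine points. At each of them $h=v_1\bar v_1\,w^\top\Sigma\bar w$, and the coefficient of $\Sigma_{11}$ is non-zero by (b). This gives (R2) for all but finitely many $\Sigma_{11}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemSwap}]
We have $z_1\ne0$ because $\zeta_1\notin\bar\cC$. From $\bar a=-\bar p\,e_1^\top(A+z)^{-1}$ we get $f_\Sigma(\zeta_1)=-\bar p(\zeta_1)\psi_1$. So $\psi_1=0$, and $y_1=0$ since $v_1=0$. Moreover,
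\begin{equation}\label{EqEig}
A(\lambda)v=z_0v-(\lambda-\mu_0)Dv,\qquad w^\top A(\lambda)=z_1w^\top-(\lambda-\mu_1)w^\top D.
\end{equation}
Evaluating $w^\top A(\mu_1)v$ in both ways gives $s\,w^\top Dv=z_1-z_0$.

\medskip\noindent\emph{The drift.} The matrix $E$ is a projection with $e_1^\top E=0$. Put
\[ K(\lambda)=\Id+\frac{sE}{\lambda-\mu_0},\qquad\text{so that}\quad K(\lambda)^{-1}=\Id-\frac{sE}{\lambda-\mu_1}.\]
Conjugation by $K$ multiplies the block $(\Id-E)AE=-(\lambda-\mu_0)(\Id-E)DE$ by $\frac{\lambda-\mu_1}{\lambda-\mu_0}$ and the block $EA(\Id-E)=-(\lambda-\mu_1)ED(\Id-E)$ by the reciprocal. The diagonal blocks are unchanged. Hence
\[ K^{-1}AK=A+s(ED-DE)=A^\sharp,\qquad p^\sharp=p,\qquad a^\sharp=aK.\]

\noindent\emph{The noise.} Let $B=A^\sharp(\mu_1)$ and $\beta=-s^2w^\top\psi=-s^2w^\top\Sigma w/(2z_1)$. By \eqref{EqEig},
\[ Bv=z_1v,\qquad(B+z_1)\psi=\Sigma w+s(w^\top D\psi)v-s(w^\top\psi)Dv,\]
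and therefore $(B+z_1)y=s\Sigma w+\beta Dv$. With $u=\lambda-\mu_1$, $A^\sharp=B-uD$ and $X=Y/u+\beta vv^\top/u^2$, this gives
\[ A^\sharp X+XA^{\sharp\top}=\frac su\big(vw^\top\Sigma+\Sigma wv^\top\big)-\frac{s^2}{u^2}(w^\top\Sigma w)\,vv^\top-DY-YD=\Sigma^\sharp-K^{-1}\Sigma K^{-\top}.\]
Since $X$ is symmetric with $Xe_1=0$, identity \eqref{EqLyap} shows that this difference does not contribute to $h^\sharp$. Thus $h^\sharp=a^\sharp K^{-1}\Sigma K^{-\top}\bar a^{\sharp\top}=h$.

\medskip\noindent\emph{The divisor.} At a variable point $\zeta=(z,\lambda)$ of $\cC$ we have $a^\sharp=v_1(\zeta)\,w(\zeta)^\top K(\lambda)$. By \eqref{EqEig},
\[ \frac{w(\zeta)^\top v}{\lambda-\mu_0}=-\frac{w(\zeta)^\top Dv}{z-z_0}.\]
This function has no affine pole other than $\zeta_0$. That pole is at most simple, because $z-z_0$ or $\lambda-\mu_0$ is a local coordinate. At infinity $K=\Id$, and at $\zeta_1$ we have $w^\top K(\mu_1)=w^\top(\Id-E)=0$. Hence $\dd^\sharp\ge\dd-\zeta_0+\zeta_1$, with equality by \eqref{EqDeg}.
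\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmIdent}(d)]
The tuples $(D,J,z_0,\mu_0,[v])$ with $v_1=0$ and $A(\mu_0)v=z_0v$ form an affine bundle $\mathcal Y$ over the space of $(D,z_0,\mu_0,[v])$. It is smooth and irreducible of dimension $n+n^2$, and its real points with $D>0$ are Zariski dense. Since $g\ge1$, it projects dominantly onto the space of $(D,J)$. We can thus choose a real point of $\mathcal Y$ at which the $D_j$ are positive and distinct, $\cC$ is smooth and $z_0$ is a simple eigenvalue. Subtract a large multiple of $\Id$ from $J$, and shift $z_0$ accordingly. Then all $A(\lambda_k)$ and $A(\mu_0)$ have their spectra in the open left half-plane.

Let $w$ be the left eigenvector for $z_0$ with $w^\top v=1$, and let $r^\top=e_1^\top(A(\mu_0)+z_0)^{-1}$. If $r$ were parallel to $w$, then $e_1=2z_0r$ would be parallel to $w$, contradicting $v_1=0$. Hence $r^\top\Sigma_0w=0$ for some positive definite $\Sigma_0$.

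Now vary the real point of $\mathcal Y$ slightly, take $\mu_1\ne\mu_0$ close to $\mu_0$, and let $z_1$ be the eigenvalue of $A(\mu_1)$ close to $z_0$. Take $\Sigma$ close to $\Sigma_0$, subject to the single linear condition $\psi_1=0$. These choices form a semi-algebraic set of dimension $n+n^2+n(n+1)/2$, the dimension of the parameter space. Its projection to $\theta$ has finite fibres, since $\dd$ and $\Div(f_\Sigma)$ are finite. So the image contains an open set.

For small $s$, Lemma \ref{LemSwap} gives a real alias with positive definite $\Sigma^\sharp$. It is stable because $p^\sharp=p$, and it is not similar to $\theta$ because $\dd^\sharp\ne\dd$.
\end{proof}

\subsection{Proofs for Section \ref{SecRates}}\label{AppMLE}

\begin{proof}[Proof of Theorem \ref{ThmMLE}]
\emph{Proof of (a).} Let $\theta$ be the true parameter. For a selfadjoint Hilbert--Schmidt operator $R$, let $\chi(R)$ be the centred quadratic form with matrix $R$ in the whitened observations. It has variance $2\norm R_{HS}^2$, and all its $L^\kappa$-norms are $\lesssim\norm R_{HS}$ by Gaussian hypercontractivity. With $R_{\tilde\theta}=Q_\theta^{1/2}Q_{\tilde\theta}^{-1}Q_\theta^{1/2}-\Id$ we have
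\begin{equation}\label{EqLik}
\log\frac{d\PP_{\tilde\theta}}{d\PP_\theta}=-\KL(\PP_\theta,\PP_{\tilde\theta})-\tfrac12\chi(R_{\tilde\theta}).
\end{equation}
The resolvent identity, the bound $Q\asymp\Id$ and \eqref{EqQrho} give $\norm{R_{\theta'}-R_{\theta''}}_{HS}\lesssim\rho(\theta',\theta'')$.

Take $\kappa$ larger than the exponent $b$ of Lemma \ref{LemCover}. The chaining inequality for $L^\kappa$-norms \citep[Theorem 2.2.4]{vdVW1996} shows that $\tilde\theta\mapsto\chi(R_{\tilde\theta})$ has a continuous version, so that an MLE exists. It also shows that this process is stochastically equicontinuous on $\rho$-balls of fixed radius, uniformly in $T,N$, and that
\[ \E_\theta\Big[\sup_{\rho(\tilde\theta,\theta)\le r}|\chi(R_{\tilde\theta})|^\kappa\Big]\lesssim r^\kappa.\]
At $\hat\theta$ the expression \eqref{EqLik} is non-negative. By Theorem \ref{ThmHell} this forces $|\chi(R_{\hat\theta})|\gtrsim\rho(\hat\theta,\theta)^2$. Summing Markov's inequality over the shells $2^jr\le\rho<2^{j+1}r$ yields $\PP_\theta(\rho(\hat\theta,\theta)\ge r)\lesssim r^{-\kappa}$. As $\kappa$ is arbitrarily large, (a) follows.

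\medskip\noindent\emph{Proof of (b).} Definition \ref{DefAd}(a) gives $\norm{F_\ell-\tilde F_\ell}\lesssim\sum_{i:\ell_i\le\ell}|\eta_i-\tilde\eta_i|$. Together with Definition \ref{DefAd}(b) and $I_\ell\lesssim I_j$ for $j\le\ell$, this shows
\begin{equation}\label{EqRhoEta}
\rho(\theta(\eta),\theta(\tilde\eta))\asymp|\Gamma(\eta-\tilde\eta)|.
\end{equation}
The upper bound now follows from (a). For the lower bound, move the centre of $B$ by $2cI_{\ell_i}^{-1/2}$ in direction $i$. Since $I_{\ell_i}\gtrsim1$, for small $c$ the new point lies in $B$, and by Theorem \ref{ThmHell} the two laws have affinity at least $1/2$. The two error probabilities of any test between them add up to at least $\frac12\Aff^2\ge\frac18$, which gives the claim.

\medskip\noindent\emph{Proof of (c).} The map $(\eta,\eps)\mapsto\Phi-\Sigma_o$ is smooth with values in $L^2$ near $B\times\mathcal E$. By Definition \ref{DefAd}(a) and Taylor's formula in $\eps$, we have $\norm{\partial_i\partial_j\Phi(\cdot,\eps)}\lesssim\eps^{\ell_i\vee\ell_j}$ for $\eps\in\mathcal E$. The upper bound in \eqref{EqHS} therefore gives $\norm{\partial_i\partial_jQ}_{HS}^2\lesssim I_{\ell_i\vee\ell_j}$. Moreover, $\norm{\partial_iQ}_{op}\lesssim1$ because $\partial_i\Phi$ is bounded. Put
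\[ V(\nu)=Q_\eta^{-1/2}Q_{\eta+\Gamma^{-1}\nu}Q_\eta^{-1/2}-\Id,\qquad V_i=\partial_iV(0).\]
The second derivatives of $V$ have squared Hilbert--Schmidt norm $\lesssim I_{\ell_i\vee\ell_j}/(I_{\ell_i}I_{\ell_j})\to0$. Uniformly for bounded $\nu$ we thus have
\[ \Big\lVert V(\nu)-\sum_i\nu_iV_i\Big\rVert_{HS}\to0,\qquad\norm{V(\nu)}_{op}\to0,\qquad\norm{V_i}_{op}\to0.\]
By \eqref{EqQrho} and \eqref{EqRhoEta}, the matrix $\mathcal I_{ij}=\frac12\operatorname{trace}(V_iV_j)$ satisfies $\mathcal I\asymp\Id$.

In \eqref{EqLik} we now have $R=(\Id+V)^{-1}-\Id=-\sum_i\nu_iV_i+o(1)$ in Hilbert--Schmidt norm, and $\KL=\frac14\norm V_{HS}^2+o(1)=\frac12\nu^\top\mathcal I\nu+o(1)$. This is the asserted expansion, with score $Z_i=\frac12\chi(V_i)$ of covariance $\mathcal I$. Each linear combination of the $Z_i$ is a weighted sum of independent centred $\chi^2$-variables whose largest weight tends to zero. Lindeberg's theorem gives asymptotic normality.

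By the equicontinuity from (a), the expansion is uniform on compact sets of $\nu$. By (b), $\Gamma(\hat\eta-\eta)$ is tight. It therefore differs by $o_{\PP_\eta}(1)$ from the maximiser $\mathcal I^{-1}Z$ of the quadratic expression. This representation is asymptotic efficiency in the sense of H\'ajek and Le Cam \citep[Chapter II]{IH1981}.
\end{proof}

\section{Auxiliary results}\label{AppAux}

\begin{lemma}\label{LemGram}
There is $N_0$ such that for $N_0\le N\le\infty$ and every polynomial $q(\eps)=\sum_{\ell\le L}q_\ell\eps^\ell$ with coefficients in a Hilbert space
\[ \sum_{k\le N}\lambda_k\norm{q(\lambda_k^{-1})}^2\asymp\sum_{\ell\le L}\norm{q_\ell}^2\sum_{k\le N}\lambda_k^{1-2\ell}.\]
\end{lemma}

\begin{proof}
The upper bound is the triangle inequality. For the lower bound choose an integer $M$ with $\lambda_{Mk}\ge2\lambda_k$ for all $k$, and put $N_0=M^L$. The nodes $\lambda_k/\lambda_{M^ik}$, $0\le i\le L$, lie in $(0,1]$ and are separated from each other and from zero, uniformly in $k$. Lagrange interpolation of $t\mapsto q(t/\lambda_k)$ at these nodes gives
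\[ \norm{q_\ell}^2\lambda_k^{1-2\ell}\lesssim\sum_{i=0}^L\lambda_{M^ik}\norm{q(\lambda_{M^ik}^{-1})}^2.\]
Sum over $k\le N/N_0$. Each index occurs at most $L+1$ times on the right, and $\sum_{k\le N/N_0}\lambda_k^{1-2\ell}\asymp\sum_{k\le N}\lambda_k^{1-2\ell}$ by Weyl's law.
\end{proof}

\begin{lemma}\label{LemCover}
On $\Theta$, the norm $\norm{F_\ell-\tilde F_\ell}$ is comparable to the Euclidean norm of the values of $F_\ell-\tilde F_\ell$ on any fixed set of at least $4n(\ell+1)$ points. There is $b$ such that, for all $T$ and $N<\infty$, each $\rho$-ball of radius $r$ is covered by $\lesssim(r/r')^b$ balls of radius $r'\le r$.
\end{lemma}

\begin{proof}
The function $F_\ell-\tilde F_\ell$ is a polynomial in $\xi$ of degree less than $4n(\ell+1)$, divided by $|p\tilde p|^{2(\ell+1)}(i\xi,1,0)\asymp(1+\xi^2)^{2n(\ell+1)}$. All norms on this space of polynomials are equivalent, which gives the first claim. Weighting the values by $I_\ell^{1/2}$ shows that $\rho$ is uniformly comparable to the pull-back of the Euclidean metric under a map into some $\R^b$, with $b$ fixed.
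\end{proof}

Finally, we state the uniform position theorem of \citet{Har1980}, see also \citet[Chapter III, \S1]{ACGH1985}.

\begin{theorem}\label{ThmUP}
For an irreducible complex projective curve of degree $e$, the monodromy group acting on the $e$ points of a generic hyperplane section is the full symmetric group. In particular, for each $k\le e$, the variety of pairs consisting of a transversal hyperplane and a set of $k$ of its intersection points is irreducible.
\end{theorem}

\end{document}
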